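\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eq}[1]{eq.(\ref{#1})}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ee}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
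\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\gb}{{\bar g}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}

\begin{document}
\sloppy

\begin{center}
{\large\bf Determinantal formulae and the solution of loop equations}

\vspace{10pt}
Claude. Autonomous unpublished manuscript

\vspace{20pt}
{\bf Abstract}
\end{center}

\noindent
We prove that the WKB determinantal correlators of a rational differential system of any order, with irreducible spectral curve of any genus, form a Fourier series in which every term obeys the loop equations separately. We deduce necessary and sufficient local conditions for them to be given by the non-perturbative topological recursion, and a necessary and sufficient criterion for the topological type property.

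\section{Introduction}

The loop equations of a matrix model do not suffice to determine its cumulants
\begin{equation}
W_n(x_1,\dots,x_n)=\Big\langle \prod_{i=1}^n \Tr\frac1{x_i-M}\Big\rangle_c .
\end{equation}
One must also say how many eigenvalues lie in each cut. If these numbers are fixed, the $1/N$ expansion is given by the topological recursion \cite{EO}. In a convergent integral they fluctuate, and one has to sum over integer shifts of the filling fractions $f$:
\begin{equation}\label{introsum}
{\mathcal Z}=\sum_{\nu}{\mathcal Z}_{\rm fixed}(f+\nu/N).
\end{equation}
This sum produces theta functions \cite{BDE}. Its expansion to all orders is called the non-perturbative topological recursion \cite{EM,BoE}.

\medskip

Berg\`ere and Eynard \cite{BE} replaced the matrix integral by a $2\times2$ system $\hbar\Psi'=\cD\Psi$, with $\hbar=1/N$. They defined correlators from its Christoffel-Darboux kernel,
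\begin{equation}
W_n(x_1,\dots,x_n)=(-1)^{n-1}\sum_{\sigma\ {\rm cycle}}\ \prod_{i=1}^n K(x_i,x_{\sigma(i)}),
\end{equation}
and proved that these obey loop equations. To say \emph{which} solution is obtained, they needed three hypotheses: (1) an expansion $W_n=\sum_g\hbar^{2g-2+n}W_n^{(g)}$, (2) no poles at the self-intersections of the spectral curve, (3) fixed filling fractions.

The loop equations have since been extended to all orders \cite{BBE} and to reductive Lie algebras \cite{BEM1}. The hypotheses have remained, under the name of topological type property. Finding a criterion for that property was posed as an open problem in \cite{BBE}. Sufficient conditions are known for spectral curves of genus $0$, mostly through an auxiliary isomonodromic equation \cite{BBE,IMS,BEM2,MO,BBKN}. In \cite{BEM2} it is asked which systems have a WKB expansion governed by the topological recursion, and whether the restriction to genus $0$ can be lifted.

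\medskip

Here we answer these questions for rational systems of any order with irreducible spectral curve. All statements concern formal series in $\hbar$.

\smallskip
$\bullet$ With no further hypothesis, the correlators are a sum like \eq{introsum}, and \emph{each term} obeys the loop equations (theorem \ref{thmodes}).

\smallskip
$\bullet$ When the branchpoints are regular, this sum is the non-perturbative topological recursion if and only if two local conditions hold (theorem \ref{thmain}, our main result). They are automatic for a smooth curve and generic poles. In that case none of the three hypotheses is needed, whatever the genus.

\smallskip
$\bullet$ The estimate $W_n=O(\hbar^{n-2})$ alone forces genus $0$, regular branchpoints, and the absence of poles at unramified self-intersections (theorem \ref{thtop}). Thus hypothesis (1) implies (2) and (3). We then classify the systems of topological type (corollary \ref{corTT}).

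\medskip

The closest earlier works go in the opposite direction, from the recursion to a system. Non-perturbative wave functions solve a rational system for an elliptic curve \cite{Iwaki}, and for generic curves with simple ramification \cite{EGMO}; see also \cite{GZ}. The non-perturbative correlators are determinantal, and the perturbative ones are so only in genus $0$ \cite{ABDKS1,ABDKS2}. The existence statement in theorem \ref{thmain} overlaps with these results, which we do not use. In our direction, the order $\hbar^0$ was computed by Dubrovin for generic matrix polynomials \cite{Dubrovin}. The idea of a Fourier series is familiar from isomonodromic tau functions \cite{GIL}, and our main tool is Fay's identity \cite{Fay}, that is, bosonization on a Riemann surface.

\section{From determinants to local loop equations}

In this section we recall the construction of \cite{BE,BBE}, and we write loop equations for an arbitrary subset of the sheets.

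\subsection{Differential system of order $d$}

Let $d\geq2$, and consider
\begin{equation}\label{system}
\hbar\,\frac{d}{dx}\Psi(x)=\cD(x)\,\Psi(x),\qquad \cD(x)=\sum_{k\geq0}\hbar^k\,\cD_k(x).
\end{equation}
The $\cD_k$ are $d\times d$ rational matrices. Their poles, of arbitrary orders, lie in a fixed finite set $\cP\subset\PP^1$. We take $\infty\in\cP$, since a M\"obius transformation sends a pole of $\cD\,dx$ there. A series in $\hbar$ is called holomorphic, meromorphic or rational when each of its coefficients is.

\begin{definition}
We assume throughout that $\det(y-\cD_0(x))$ is irreducible over $\CC(x)$. The {\bf spectral curve} $\Sigma$ is its compact Riemann surface, of genus $\gb$. It carries two meromorphic functions $x$ and $y$. We call $\cR$ the set of zeroes of $dx$ which are not above $\cP$.
\end{definition}

We use the classical splitting lemma \cite{Wasow}.

\begin{lemma}\label{lemsplit}
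Let $m\geq0$, and let $X=\sum_k\hbar^kX_k(\xi)$ be a matrix holomorphic at $\xi=0$. Let $\Pi_0$ be the spectral projector of $X_0$ on a group of eigenvalues which is disjoint from the others at $\xi=0$. There is a unique holomorphic $\Pi=\Pi_0+O(\hbar)$ with $\Pi^2=\Pi$ and $\hbar\,\xi^m\,\Pi'=[X,\Pi]$.
\end{lemma}

\begin{proof}
In a holomorphic gauge where $\Pi_0$ is constant, $[X_0,\cdot]$ is invertible on off-diagonal blocks. Gauge transformations $1+O(\hbar^k)$ therefore remove these blocks from $X$ order by order. For uniqueness, at each order $\Pi^2=\Pi$ fixes the diagonal blocks of $\Pi$, and the differential equation fixes the others.
\end{proof}

At a generic $x$ this diagonalizes the system completely. To each sheet $z\in x^{-1}(x)$ corresponds a rank 1 projector $M(z)$, whose leading term projects on the eigenvalue $y(z)$. For $z,z'$ in the same fibre:
\begin{equation}
\hbar\,\frac{dM}{dx}=[\cD,M],\qquad M(z)M(z')=\delta_{z,z'}M(z),\qquad \sum_{z\in x^{-1}(x)}M(z)=1 .
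\end{equation}
The recursion which fixes $M$ is rational. Hence $M$ is meromorphic on $\Sigma$, with poles only above $\cP$ and above the zeroes of the discriminant.

\subsection{Kernel and correlators}

Write $M=\phi\psi$, with a column $\phi$ and a row $\psi$ such that $\psi\phi=1$. We may take for $\phi$ the $i$-th column of $M$, and for $\psi$ its $i$-th row divided by $M_{ii}$, where $M_{ii}\neq0$ at $\hbar=0$. The poles of $\phi$ and $\psi$ then lie in a finite set. Put
\begin{equation}
W_1=-\frac1\hbar\Tr(\cD M)\,dx=-\frac{y\,dx}{\hbar}+O(1),\qquad \chi=W_1-(d\psi)\,\phi .
\end{equation}
The columns $\ee{-\int\chi}\phi$ form the WKB solution $\Psi$, and the rows $\ee{\int\chi}\psi$ form $\Psi^{-1}$.

\begin{definition}
The kernel, and the connected correlators for $n\geq2$, are:
\begin{align}
K(z,w)&=\ee{\int_w^z\chi}\ \frac{\psi(z)\,\phi(w)}{x(z)-x(w)}\ \sqrt{dx(z)\,dx(w)},\\
W_n(z_1,\dots,z_n)&=(-1)^{n-1}\sum_{\sigma\ n\text{-cycle}}\ \prod_{i=1}^nK(z_i,z_{\sigma(i)}).
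\end{align}
\end{definition}

For $d=2$ these are the correlators of \cite{BE}, written as forms, except that we keep the double pole of $W_2$. They are invariant under M\"obius transformations of $x$.

The non-connected correlator $\cW_n$ is $\det K(z_i,z_k)$, with $W_1(z_i)$ on the diagonal. We gather these with commuting variables $\eps_i$ such that $\eps_i^2=0$. For any $n$ and generic $z_1,\dots,z_n$, with $\eps_J=\prod_{i\in J}\eps_i$, let
\begin{equation}
Z=\sum_{J\subset\{1,\dots,n\}}\eps_J\,\cW_{|J|}(z_J)=\exp\sum_{J\neq\emptyset}\eps_J\,W_{|J|}(z_J).
\end{equation}
For a set $I$ of additional points we put $Z(I)=\sum_J\eps_J\,\cW_{|I|+|J|}(I,z_J)$. The same notations $Y$ and $Y(I)$ apply to any sequence of symmetric forms.

\subsection{Loop equations}

For a set of sheets $F\subset x^{-1}(x)$, define
\begin{equation}
\Pi_F(x)=\sum_{v\in F}M(v),\qquad \cE_F(x,\lambda;Y)=\sum_{I\subset F}\lambda^{|F|-|I|}\,\frac{Y(I)}{dx^{|I|}} .
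\end{equation}
For $p\in\Sigma$ and $x$ near $x(p)$, let $F_p$ be the set of sheets which meet at $p$, and $\Pi_p=\Pi_{F_p}$.

\begin{definition}
$Y$ obeys the {\bf loop equations} if $\cE_F(x,\lambda;Y)$, with $F$ the whole fibre, has poles only at $\cP$ and at the $x(z_i)$. It obeys the {\bf local loop equations} at $p$ if $\cE_{F_p}(x,\lambda;Y)$ is holomorphic at $x(p)$.
\end{definition}

\begin{theorem}\label{thloop}
There is a rational matrix $\cM(x)$, with poles only at the $x(z_i)$, such that for every $F$:
\begin{equation}
\cE_F(x,\lambda;Z)=Z\ \lambda^{|F|-d}\,\det\Big(\lambda+\Pi_F(x)\big(\cM(x)-\hbar^{-1}\cD(x)\big)\Big).
\end{equation}
Thus $Z$ obeys the loop equations. It obeys the local ones at every $p\notin x^{-1}(\cP)$ such that $\Pi_p$ is holomorphic at $x(p)$.
\end{theorem}

For the whole fibre, these are the loop equations of \cite{BE,BBE,BEM1}.

\begin{proof}
Let $\kappa(z,w)=\psi(z)\phi(w)/(x(z)-x(w))$ if $x(z)\neq x(w)$, and $\kappa(z,w)=-\hbar^{-1}\psi(z)\cD\phi(w)$ otherwise. For $z\neq w$ the second value is the limit of the first, because $\hbar\psi'+\psi\cD$ is proportional to $\psi$. So $\cW_n=\det\kappa(z_i,z_k)\prod_i dx_i$, with $x_i=x(z_i)$. Let $\kappa$ denote this $n\times n$ matrix and $\eps=\diag(\eps_i\,dx_i)$. Then $Z=\det(1+\eps\kappa)$, and a Schur complement gives
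\[
\frac{Z(I)}{dx^{|I|}}=Z\,\det_{v,v'\in I}\Big(\psi(v)\big(\cM-\hbar^{-1}\cD\big)\phi(v')\Big),\qquad
\cM=\sum_{i,k}\frac{\phi(z_i)\,[(1+\eps\kappa)^{-1}\eps]_{ik}\,\psi(z_k)}{(x-x_i)(x-x_k)} .
\]
The sum of these principal minors is the announced characteristic polynomial.
\end{proof}

\subsection{Local conditions}

Our results involve three conditions. Below, $\xi$ is the coordinate $x-x(p)$, or $1/x$ if $x(p)=\infty$.

\medskip
{\bf (R)} {\it Regular branchpoints: $dy(p)\neq0$ for all $p\in\cR$.} Their order is arbitrary.

\smallskip
{\bf (S)} {\it Splitting: $\Pi_p$ is holomorphic at $x(p)$, for all $p\notin x^{-1}(\cP)$.}

\smallskip
{\bf (P)} {\it Poles: $M\,d\xi$ is holomorphic at $p$, for all $p\in x^{-1}(\cP)$.}

\begin{proposition}\label{proplocal}
Let $p\in\Sigma$.
\begin{enumerate}
\item $\Pi_p$ is holomorphic if and only if no $W_n$ with $n\geq2$ has a residue at $p$. The form $M\,d\xi$ is holomorphic at $p$ if and only if no $W_n$ with $n\geq2$ has a pole at $p$.
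\item {\rm(S)} can fail only at self-intersections of the plane curve $\det(y-\cD_0(x))=0$. If this curve is smooth for $x\notin\cP$, then {\rm(R)} and {\rm(S)} hold.
\item Let $x(p)\in\cP$ and $\xi=\zeta^r$ for some $r\geq1$. Suppose that $\rho\,\cD\rho^{-1}dx=\zeta^{-m}X\,d\zeta$, where $\rho=\diag(\zeta^{k_i})$ with integers $0\leq k_i<r$, $m\geq1$, $X$ is holomorphic in $\zeta$, and $X_0(0)$ has simple eigenvalues. Then {\rm(P)} holds at $p$.
\end{enumerate}
\end{proposition}

The proof is in appendix \ref{applocal}. With $r=1$, part 3 covers every pole whose leading coefficient has simple eigenvalues at $\hbar=0$.

\section{From loop equations to the recursion}

\subsection{Bergman kernel and theta function}

Fix a symplectic basis of cycles ${\mathcal A}_a,{\mathcal B}_a$ on $\Sigma$. Let $du$ be the vector of normalized holomorphic forms, $\tau$ the period matrix, $E$ the prime form, and $B=d_1d_2\ln E$ the Bergman kernel \cite{Fay}. Paths are taken in a fundamental polygon. For $\nu\in\ZZ^\gb$, and for a divisor $q$ of degree $0$, let
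\begin{equation}
\theta_\nu(e)=\ee{\ii\pi\,\nu\cdot\tau\nu+2\ii\pi\,\nu\cdot e},\qquad \beta_\nu=2\ii\pi\,\nu\cdot du,\qquad \Omega_q(z)=\int_qB(\cdot,z).
\end{equation}
Thus $\theta=\sum_\nu\theta_\nu$ is Riemann's theta function, and $\Omega_q$ has a simple pole of residue $q_p$ at each point $p$ of $q$. If $\gb=0$, there is only $\nu=0$, and $\theta=1$.

Fix a local coordinate $\zeta$ at each $p\in\Sigma$. For a form $\beta$ holomorphic at $p$, define $t_{p,l}(\beta)$ by
\begin{equation}
\int_p^\zeta\beta=\sum_{l\geq1}t_{p,l}(\beta)\,\zeta^l,\qquad\text{and let}\qquad B_{p,l}(z)=t_{p,l}\big(B(\cdot,z)\big).
\end{equation}
The only pole of $B_{p,l}$ is $\zeta^{-l-1}d\zeta$ at $p$. A {\bf local functional} on $\Gamma\subset\Sigma$ is a power series $\cU$ in $\hbar$, each coefficient being a polynomial in finitely many $t_{p,l}$ with $p\in\Gamma$. Its value on $\beta$ is written $\cU[\beta]$. Finally, for a form $\eta$, we put
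\begin{equation}
j=\sum_i\eps_i\,B(\cdot,z_i),\qquad G_\eta=\exp\Big(\sum_i\eps_i\,\eta(z_i)+\sum_{i<k}\eps_i\eps_k\,B(z_i,z_k)\Big).
\end{equation}
For $Y=G_\eta\,\cU[j]$, expanding in the $\eps$'s of the additional points gives
\begin{equation}\label{insertion}
Y(I)=G_\eta\sum_{\substack{\text{partial}\\ \text{pairings of }I}}\ \prod_{\text{pairs}}B(v,v')\prod_{v\text{ unpaired}}\big(\eta(v)+j(v)+\delta_v\big)\ \cU\,[j],
\end{equation}
where the loop operator $\delta_v=\sum_{p,l}B_{p,l}(v)\,\partial/\partial t_{p,l}$ acts on $\cU$ only.

\subsection{Loop equations for each Fourier mode}

\begin{theorem}\label{thmodes}
For every system, there are a finite set $\Gamma\supset\cR\cup x^{-1}(\cP)$, a form $\eta=-\hbar^{-1}y\,dx+O(1)$ with poles in $\Gamma$, a vector $e\in\CC^\gb$, and local functionals $\cU_q$ on $\Gamma$, such that for all $n$:
\begin{equation}\label{modes}
Z=\sum_{\nu,q}Z_{\nu,q},\qquad Z_{\nu,q}=\theta_\nu\Big(e+\int_qdu\Big)\ G_{\eta+\beta_\nu+\Omega_q}\ \cU_q[j+\beta_\nu],
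\end{equation}
\begin{equation}\label{Kmodes}
K(z,w)=\frac1{E(z,w)}\sum_{\nu,q}\theta_\nu\Big(e+\int_qdu\Big)\ \ee{\int_w^z(\eta+\beta_\nu+\Omega_q)}\ \cU_q[\Omega_{z-w}+\beta_\nu].
\end{equation}
Here $\nu\in\ZZ^\gb$, and $q$ runs over the divisors of degree $0$ supported in $\Gamma$. Modulo any power of $\hbar$, only finitely many $\cU_q$ are non-zero.

Each mode $Z_{\nu,q}$ obeys the loop equations. It obeys the local loop equations wherever $Z$ does.
\end{theorem}

The proof is in appendix \ref{appmodes}. It writes $K$ as a finite rank perturbation of a Szeg\H{o} kernel, and applies Fay's identity. By \eq{insertion}, each mode has fixed filling fractions: $\oint_{{\mathcal A}_a}Z_{\nu,q}(v)=(\oint_{{\mathcal A}_a}\eta+2\ii\pi\nu_a)\,Z_{\nu,q}$.

\medskip

We shall use the following rewriting. Fix $p_0\in\Gamma$, and let $V$ be the vector of forms with components $du_a$, $\Omega_{p-p_0}$ ($p\in\Gamma\setminus\{p_0\}$) and $B_{p,l}$. Then $Z=G_\eta\,H\big(\sum_i\eps_iV(z_i)\big)$, where
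\begin{equation}\label{defH}
H(u,s,t)=\sum_{\nu,q}\theta_\nu\Big(e+\int_qdu\Big)\ \ee{2\ii\pi\,\nu\cdot u+\sum_{p\neq p_0}q_ps_p}\ \cU_q\big(t+t(\beta_\nu)\big).
\end{equation}
At each order in $\hbar$, $H$ is an entire function of finitely many variables. The case $n=0$ gives $H(0)=1$. Taking the logarithm of $Z$, we get
\begin{equation}\label{WlnH}
W_n=\delta_{n,1}\,\eta+\delta_{n,2}\,B+(d^n\ln H)_0\big(V(z_1),\dots,V(z_n)\big).
\end{equation}

\subsection{Correlators of the topological recursion}

We need the following known result. It is due to \cite{EO} for simple ramification. In general the recursion is that of \cite{BouE}, and the statement is the case $s=r+1$ of \cite[section 5]{BBCCN}, where the local loop equations are called higher abstract loop equations.

\begin{theorem}[\cite{EO,BouE,BBCCN}]\label{thTR}
Assume {\rm(R)}. The topological recursion with $\om_1^{(0)}=-y\,dx$, $\om_2^{(0)}=B$ and residues at $\cR$ produces symmetric forms which, for $2g-2+n>0$, are finite sums
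\[
\om_n^{(g)}=\sum c^{(g)}_{a_1,\dots,a_n}\,B_{a_1}(z_1)\cdots B_{a_n}(z_n),\qquad a_i=(p_i,l_i),\quad p_i\in\cR .
\]
The family with connected correlators $\sum_g\hbar^{2g-2+n}\om_n^{(g)}$ obeys the local loop equations at each $p\in\cR$.
\end{theorem}

This family is $G_{-y\,dx/\hbar}\,\cT[j]$, where $\cT=1+O(\hbar)$ is the local functional
\begin{equation}
\cT=\exp\sum_{2g-2+n>0,\ n\geq1}\frac{\hbar^{2g-2+n}}{n!}\sum c^{(g)}_{a_1,\dots,a_n}\,t_{a_1}\cdots t_{a_n}.
\end{equation}

\begin{definition}
A {\bf datum} is a pair $(\alpha,e)$. Here $\alpha=\sum_{k\geq0}\hbar^k\alpha_k$ is a meromorphic form with poles only above $\cP$, and $e=\sum_{k\geq0}\hbar^ke_k\in\CC^\gb[[\hbar]]$ satisfies $\theta(e_0)\neq0$. Its {\bf non-perturbative correlators} \cite{EM,BoE} are generated by
\begin{equation}\label{defZnp}
\boxed{\ Z^{\alpha,e}=\frac1{\cN}\sum_{\nu\in\ZZ^\gb}\theta_\nu(e)\ G_{-y\,dx/\hbar+\alpha+\beta_\nu}\ \cT[j+\alpha+\beta_\nu]\ }
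\end{equation}
with $\cN=\sum_\nu\theta_\nu(e)\,\cT[\alpha+\beta_\nu]=\theta(e_0)+O(\hbar)$. The data $(\alpha+\beta_\mu,\,e+\tau\mu+\mu')$, with $\mu,\mu'\in\ZZ^\gb$, are said to be equivalent to $(\alpha,e)$.
\end{definition}

A shift of $\nu$ shows that equivalent data have the same correlators. At each order in $\hbar$, the sum over $\nu$ is a finite combination of derivatives of $\theta$.

\subsection{The solution}

\begin{theorem}\label{thmain}
Consider an irreducible polynomial, monic of degree $d$ in $y$, whose coefficients are rational in $x$ with poles in $\cP$. Assume that its curve satisfies {\rm(R)}.
\begin{enumerate}
\item A system with this spectral curve has $Z=Z^{\alpha,e}$ for some datum if and only if it satisfies {\rm(S)} and {\rm(P)}. In that case, $\alpha$ has the same polar parts above $\cP$ as $W_1+\hbar^{-1}y\,dx$.
\item This defines a bijection between the systems satisfying {\rm(S)} and {\rm(P)}, up to conjugation by $GL_d(\CC[[\hbar]])$, and the data up to equivalence.
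\end{enumerate}
\end{theorem}

The proof is in appendix \ref{appmain}. The local conditions leave a single $q$ in \eq{modes}. The loop equations of the mode $\nu=0$ then determine $\cU_q$, which is shared by all the other modes.

With proposition \ref{proplocal}, we obtain:

\begin{corollary}
Suppose that the plane curve is smooth for $x\notin\cP$, and that at each point of $\cP$ the form $\cD\,dx$ has a pole whose leading coefficient has simple eigenvalues at $\hbar=0$. Then the determinantal correlators are given by \eq{defZnp} to all orders in $\hbar$.
\end{corollary}

\subsection{Topological expansion}

\begin{theorem}\label{thtop}
Suppose only that $W_n=O(\hbar^{n-2})$ for all $n\geq3$. Then $\gb=0$, $W_2=B+O(\hbar)$, and {\rm(R)} and {\rm(S)} hold. Moreover {\rm(P)} holds at every point where $x$ is unramified.
\end{theorem}

The proof is in appendix \ref{apptop}.

Following \cite{BBE,BEM1}, a system is of {\bf topological type} if $W_n=\sum_{g\geq0}\hbar^{2g-2+n}W_n^{(g)}$, where $W_2^{(0)}$ has no pole outside the diagonal, and $W_n^{(g)}$ has no pole outside $\cR$ for $2g-2+n>0$. As in \cite{BEM1}, poles above $\cP$ are excluded.

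\begin{corollary}\label{corTT}
A system is of topological type if and only if $\gb=0$, conditions {\rm(R)}, {\rm(S)}, {\rm(P)} hold, and $W_1+\hbar^{-1}y\,dx$ has no pole above $\cP$. Then $W_n^{(g)}=\om_n^{(g)}$. Up to conjugation, each curve of genus $0$ satisfying {\rm(R)} carries exactly one such system.
\end{corollary}

\begin{proof}
The conditions are necessary by theorem \ref{thtop} and part 1 of proposition \ref{proplocal}. If they hold, theorem \ref{thmain} applies, and $\alpha$ is a holomorphic form on $\PP^1$. So $\alpha=0$ and $Z=G_{-y\,dx/\hbar}\,\cT[j]$. The last claim is part 2 of theorem \ref{thmain} for $\alpha=0$.
\end{proof}

No isomonodromic time is needed, and the parity in $\hbar$ is a consequence of the criterion.

\section{Systems of order 2}

Let $\cD$ be traceless of size $2$, so that $y^2=-\det\cD_0(x)$. Away from $\cP$, condition (R) says that the odd zeroes of $\det\cD_0$ are simple. Condition (S) says that the correlators have no poles at the even zeroes, which is hypothesis (2) of \cite{BE}. By theorem \ref{thtop}, hypothesis (1) implies both. It also implies that there is only one cut, so that hypothesis (3) is empty.

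In the examples below $\cP=\{\infty\}$. Condition (P) follows from proposition \ref{proplocal}, with $x=\zeta^{-2}$ and $\rho=\diag(1,\zeta)$.

\medskip
$\bullet$ {\it The Airy system} is $\cD=\left(\begin{smallmatrix}0&1\\ x&0\end{smallmatrix}\right)$. By homogeneity, $W_1=\sum_kc_k\,\hbar^{k-1}y^{2-3k}dy$. The two sheets have opposite $W_1$, so $c_1=0$. Corollary \ref{corTT} applies, and we recover $W_n^{(g)}=\om_n^{(g)}$ as in \cite{BE}.

\medskip
$\bullet$ {\it An elliptic curve.} For any $a,b,c\in\CC[[\hbar]]$, let
\begin{equation}
\cD=\begin{pmatrix}a&x-b\\ x^2+bx+c&-a\end{pmatrix},\qquad y^2=a_0^2+(x-b_0)(x^2+b_0x+c_0),
\end{equation}
and suppose that the cubic has simple roots. There is no topological expansion, by theorem \ref{thtop}. Nevertheless theorem \ref{thmain} gives all the correlators to all orders. For $n\geq2$ they start with
\begin{equation}
W_n=\delta_{n,2}\,B+(\ln\theta)^{(n)}(e_0)\ du(z_1)\cdots du(z_n)+O(\hbar),
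\end{equation}
as in \cite{Dubrovin}. As a check, $M=\frac12(1+\cD_0/y)+O(\hbar)$ gives directly $W_3=2a_0\prod_i\frac{dx_i}{2y_i}+O(\hbar)$, whose leading term is indeed holomorphic.

\medskip
$\bullet$ {\it A double point.} Let $\cD=(x-1)\left(\begin{smallmatrix}0&1\\ x&0\end{smallmatrix}\right)$. The curve $x=z^2$, $y=z^3-z$ is rational and satisfies (R). Writing $M=\sum_k\hbar^kM_k$, we have
\begin{equation}
M_0=\frac12\begin{pmatrix}1&1/z\\ z&1\end{pmatrix},\qquad \frac{dM_0}{dx}=[\cD,M_1].
\end{equation}
Since $\cD(1)=0$, $M_1$ has poles at $z=\pm1$. So (S) fails, and it cannot be dropped from theorem \ref{thmain}. By theorem \ref{thtop}, some $W_n$ is not $O(\hbar^{n-2})$.

\section{Exponential formula}

The kernel can be recovered from the correlators, as conjectured in \cite[section 4]{BE}. As a formal identity, \eq{expformula} below is by now a known form of KP integrability, see \cite{ABDKS1,ABDKS2}. Here it follows at once from theorem \ref{thmodes}, and it converges at each order in $\hbar$.

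\begin{theorem}\label{thexp}
For every system, for generic $w$ and for $z$ near $w$:
\begin{equation}\label{expformula}
K(z,w)=\frac1{E(z,w)}\,\exp\sum_{n\geq1}\frac1{n!}\int_w^z\!\cdots\!\int_w^z\big(W_n-\delta_{n,2}B\big),
\end{equation}
where the sum converges at each order in $\hbar$. If $Z=Z^{\alpha,e}$, then
\begin{equation}\label{Knp}
\boxed{\ K(z,w)=\frac1{\cN\,E(z,w)}\sum_{\nu\in\ZZ^\gb}\theta_\nu(e)\ \ee{\int_w^z(-y\,dx/\hbar+\alpha+\beta_\nu)}\ \cT[\Omega_{z-w}+\alpha+\beta_\nu]\ }
\end{equation}
\end{theorem}

\begin{proof}
Equation (\ref{Kmodes}) reads $KE=\ee{\int_w^z\eta}\,H(\int_w^zV)$. By \eq{WlnH}, the Taylor series of $\ln H$ at $0$ gives \eq{expformula}. The family $Z^{\alpha,e}$ is also of the form $G_\eta\,H(\sum_i\eps_iV(z_i))$, with its own $\eta$ and $H$. The same computation, read backwards, sums \eq{expformula} into \eq{Knp}.
\end{proof}

For a system of topological type, $\gb=0$ and $\alpha=0$, and \eq{Knp} is the formula conjectured in \cite{BE}. With theorem \ref{thmain}, it extends that formula to every order and genus.

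\section{Conclusion}

We have shown that determinantal correlators obey the loop equations mode by mode. This identifies exactly the systems which are governed by the topological recursion at regular branchpoints, in its perturbative and in its non-perturbative form.

When (R), (S) or (P) fails, theorem \ref{thmodes} still holds, but we have no recursion for the functionals $\cU_q$. We have not treated reducible curves, other structure groups, or a base of higher genus. Nor have we discussed the summability of the series in $\hbar$.

\appendix

\bigskip\bigskip
\noindent{\Large\bf Appendix}

\section{Proof of proposition \ref{proplocal}, local conditions}\label{applocal}

{\bf Part 1.} By M\"obius invariance we may take $x(p)=0$. For a germ $f$ holomorphic at $p$, define
\begin{equation}
N(x)=\Res_{v\to p}\frac{f(v)\,M(v)\,dx(v)}{x-x(v)} .
\end{equation}
At each order in $\hbar$, this is a polynomial in $1/x$ with no constant term. For $f=1$ it is the polar part of $\Pi_p$. It vanishes for all $f$ if and only if $M\,dx$ is holomorphic at $p$. So it is enough to prove:
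\begin{equation}\label{residuecrit}
N=0\quad\Longleftrightarrow\quad \Res_{v\to p}f(v)\,W_{n+1}(v,z_1,\dots,z_n)=0\ \text{ for all }n\geq1 .
\end{equation}
With $\kappa$ as in the proof of theorem \ref{thloop}, let
\begin{equation}
\dot\kappa(z,w)=-\Res_{v\to p}f(v)\,\kappa(z,v)\kappa(v,w)\,dx(v)=-\psi(z)\,\frac{N(x(z))-N(x(w))}{x(z)-x(w)}\,\phi(w).
\end{equation}
An $(n+1)$-cycle is obtained by inserting $v$ in an edge of an $n$-cycle. Hence the residue in \eq{residuecrit} is $\dot\kappa(z_1,z_1)\,dx_1$ if $n=1$. If $n\geq2$, it is the first variation of $W_n$ when $\kappa$ varies by $\dot\kappa$. This proves the direct implication.

Conversely, suppose that the residues vanish. Let $h=\dot\kappa/\kappa$. It is meromorphic on the connected surface $\Sigma\times\Sigma$, because $\psi(z)\phi(z)=1$. The case $n=1$ says that $h$ vanishes to second order on the diagonal. The case $n=2$ gives $h_{12}+h_{21}=0$, where $h_{ik}=h(z_i,z_k)$. The case $n=3$ then gives
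\[
(\kappa_{12}\kappa_{23}\kappa_{31}-\kappa_{13}\kappa_{32}\kappa_{21})\,(h_{12}+h_{23}+h_{31})=0 .
\]
The first factor is not zero: it behaves like $2/((x_1-x_2)(x_2-x_3)(x_3-x_1))$ when the three points merge. So $h_{13}=h_{12}+h_{23}$. Differentiating in $z_1$ at $z_2=z_1$, we see that $h_{13}$ is independent of $z_1$, and so $h=0$.

Now multiply $\dot\kappa(z,w)=0$ by $\phi(z)$ on the left and $\psi(w)$ on the right, and sum over both fibres. We find that $N$ is constant, hence zero.

\medskip
{\bf Part 2.} If no other point of $\Sigma$ has the same $(x,y)$ as $p$, the eigenvalues indexed by $F_p$ are separated from the others at $x(p)$. Lemma \ref{lemsplit} with $m=0$ gives a holomorphic projector, which equals $\Pi_p$ by uniqueness at generic points. On a smooth curve there is no self-intersection, and $dx$ and $dy$ have no common zero.

\medskip
{\bf Part 3.} The matrix $\rho\Psi$ solves $\hbar\,\zeta^m\partial_\zeta(\rho\Psi)=\big(X+\hbar\,\zeta^{m-1}\diag(k_i)\big)\rho\Psi$. By lemma \ref{lemsplit}, $\rho M\rho^{-1}$ is holomorphic in $\zeta$. So $M=O(\zeta^{1-r})=o(1/\xi)$. Since $d\xi/\xi$ has a simple pole at $p$, $M\,d\xi$ is holomorphic there. \qed

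\section{Proof of theorem \ref{thmodes}, Fourier modes}\label{appmodes}

\subsection{Separation of the modes}

\begin{lemma}\label{lemsep}
\begin{enumerate}
\item A power series $Q$ in finitely many of the variables $(u,s,t)$ is zero if $Q(\sum_i\eps_iV(z_i))=0$ for all $n$ and generic $z_i$.
\item Let $Q_{\nu,q}$ be polynomials in $\nu$ and in finitely many $t_{p,l}$ ($p\in\Sigma$), zero for all but finitely many $q$. If
\[
\sum_{\nu,q}\theta_\nu\Big(e+\int_qdu\Big)\ \ee{\sum_i\eps_i(\beta_\nu+\Omega_q)(z_i)}\ Q_{\nu,q}[j]=0
\]
for all $n$ and generic $z_i$, then every $Q_{\nu,q}$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $V$ are linearly independent, as their polar parts and ${\mathcal A}$-periods show. So, if we keep finitely many components, the vectors $V(z)$ span the whole space. The coefficient of $\eps_1\cdots\eps_n$ is $(d^nQ)_0(V(z_1),\dots,V(z_n))$, and part 1 follows. For part 2, apply part 1 to the entire function built as in \eq{defH}, and take its Fourier coefficients in $(u,s)$.
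\end{proof}

\subsection{Comparison with a Szeg\H{o} kernel}

Choose any $e\in\CC^\gb$ with $\theta(e)\neq0$. We use two classical facts \cite[chapter 2]{Fay}. First, the Szeg\H{o} kernel
\begin{equation}
\cS(z,w)=\frac{\theta(e+\int_w^zdu)}{\theta(e)\,E(z,w)}
\end{equation}
is a section of $\cL\boxtimes\cL^\vee$ whose only pole is a simple pole of residue $1$ on the diagonal. Here $\cL=\cL_e$ has degree $\gb-1$, $\cL\otimes\cL^\vee$ is the canonical bundle, and neither $\cL$ nor $\cL^\vee$ has a non-zero holomorphic section. Second, Fay's identity reads
\begin{equation}\label{fay}
\det\cS(z_i,w_k)=\frac{\theta(e+\sum_i\int_{w_i}^{z_i}du)}{\theta(e)\,\prod_iE(z_i,w_i)}\ \exp\sum_{i<k}\int_{w_i}^{z_i}\!\int_{w_k}^{z_k}B .
\end{equation}

Take a non-zero meromorphic section $\sigma$ of $\cL$, viewed as a half-form with constant multipliers. Then $K=\ee{\int_w^z\eta}\,\hat K$, where
\begin{equation}
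\eta=\chi-d\ln\frac{\sigma}{\sqrt{dx}},\qquad \hat K(z,w)=\frac{\sigma(z)\,\psi(z)\phi(w)\,dx(w)}{\sigma(w)\,(x(z)-x(w))}.
\end{equation}
The form $\eta$ is single-valued, and $\hat K$ is a meromorphic section of $\cL\boxtimes\cL^\vee$. It has a simple pole of residue $1$ on the diagonal. It has none on the other components of $x(z)=x(w)$, where $\psi(z)\phi(w)=0$. So the poles of $\hat K-\cS$ lie on $z\in\Gamma$ or $w\in\Gamma$, for a finite set $\Gamma$. We include in $\Gamma$ the poles of $\eta$, $\cR$ and $x^{-1}(\cP)$.

The Taylor coefficients $f_\mu(z)$ of $a\mapsto\cS(z,a)$ at the points of $\Gamma$ realize all polar parts. They therefore span the sections of $\cL$ with poles in $\Gamma$. The same holds for $\cL^\vee$ and the Taylor coefficients $g_\mu(w)$ of $b\mapsto\cS(b,w)$. By the K\"unneth formula, for each $N$ there is a finite square matrix $A$, with entries in $\CC[\hbar]$, such that
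\begin{equation}
\hat K(z,w)=\cS(z,w)+\sum_{\mu,\mu'}f_\mu(z)\,A_{\mu\mu'}\,g_{\mu'}(w)\mod\hbar^N .
\end{equation}
We work modulo $\hbar^N$, keeping the factors $\ee{\int\eta}$ apart.

\subsection{Bosonization}

Write the Taylor coefficients as integrals over small circles, the circles of $a$ lying inside those of $b$. Let $C_{\mu'\mu}$ be the result of both integrations on $\cS(b,a)$. We have
\begin{equation}
\det\hat K(z_i,w_k)=\det\begin{pmatrix}\cS&f\\ -Ag&1\end{pmatrix},\qquad (-Ag,\ 1)=-A\,(g,\ C)+(0,\ 1+AC).
\end{equation}
Expand by multilinearity in the lower rows, then by Laplace's rule along the rows taken from $(0,1+AC)$. The result is a linear combination of the bordered determinants
\begin{equation}
\det\begin{pmatrix}\cS(z_i,w_k)&f_\mu(z_i)\\ g_{\mu'}(w_k)&C_{\mu'\mu}\end{pmatrix}_{\mu\in L,\ \mu'\in L'},\qquad |L|=|L'|,
\end{equation}
with coefficients which depend neither on $n$ nor on the points $z_i,w_k$.

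Each bordered determinant is a contour integral of \eq{fay}, written for the $n$ pairs $(z_i,w_i)$ and $|L|$ further pairs $(b_l,a_l)$. Say that $a_l$ turns around $p_l$ and $b_l$ around $p'_l$. Put $q=\sum_l(p'_l-p_l)$ and $\hat\jmath=\sum_i\Omega_{z_i-w_i}$. After expanding $\theta$, the right hand side of \eq{fay} becomes
\begin{multline}\label{fayexpanded}
\frac{\exp\sum_{i<k}\int_{w_i}^{z_i}\int_{w_k}^{z_k}B}{\prod_iE(z_i,w_i)}\ \sum_\nu\theta_\nu\Big(e+\int_qdu\Big)\ \ee{\sum_i\int_{w_i}^{z_i}(\beta_\nu+\Omega_q)}\\
\times\ h(a,b)\ \exp\sum_l\Big(\int_{p'_l}^{b_l}-\int_{p_l}^{a_l}\Big)(\hat\jmath+\beta_\nu),
\end{multline}
where $\theta(e)\,h(a,b)$ is a ratio of prime forms in the $a$'s and $b$'s only.

The contour integrals act on the second line. Shrink all circles by a common factor: the Taylor terms of high total degree of the last exponential then contribute zero. So the result is a polynomial in the $t_{p,l}(\hat\jmath+\beta_\nu)$, and this polynomial is independent of $n$ and $\nu$. Collecting the terms with a given $q$ defines $\cU_q$ modulo $\hbar^N$.

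For $n=1$ we obtain \eq{Kmodes}. For general $n$, use local coordinates, in which $K(z,w)=\frac1{z-w}+W_1+O(z-w)$ and $\frac1{E(z,w)}=\frac1{z-w}+O(z-w)$. Thus $\cW_n$ is the constant term of $\det K(z_i,w_k)$ in the variables $\eps_i=z_i-w_i$. It is therefore the coefficient of $\eps_1\cdots\eps_n$ in $\prod_iE(z_i,w_i)\det K(z_i,w_k)$. This coefficient can be computed with $\eps_i^2=0$. Then $\hat\jmath=j$, and \eq{fayexpanded} gives \eq{modes}.

By lemma \ref{lemsep}, the $\cU_q$ found for different $N$ are compatible. They define power series in $\hbar$.

\subsection{Loop equations}

Consider a coefficient of the polar part of $\cE_F(x,\lambda;Z_{\nu,q})$ at a fixed point $x_0$. By \eq{insertion}, it has the form $\theta_\nu(e+\int_qdu)\,G_{\eta+\beta_\nu+\Omega_q}\,Q_{\nu,q}[j]$. At each order in $\hbar$, the $Q_{\nu,q}$ are as in lemma \ref{lemsep}, since only finitely many Taylor coefficients of $j$ enter. Suppose that the sum over $\nu,q$ vanishes. We divide by $G_\eta$ and apply the lemma at each order: every term vanishes. Theorem \ref{thloop} concludes the proof. \qed

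\section{Proof of theorem \ref{thmain}, the solution}\label{appmain}

\subsection{Necessity}

Apply \eq{WlnH} to $Z^{\alpha,e}$, with $\eta=-y\,dx/\hbar+\alpha$. Its function $H$ depends only on $u$ and on the $t_{p,l}$ with $p\in\cR$. So the last term of \eq{WlnH} has no residues, and no poles outside $\cR$. This gives the polar parts of $\alpha$, and proposition \ref{proplocal} gives (S) and (P).

\subsection{Sufficiency}

Assume (S) and (P). If $p\notin\cR\cup x^{-1}(\cP)$, then $M=\Pi_p$ is holomorphic at $p$. By proposition \ref{proplocal}, the form
\begin{equation}\label{ZvW1}
Z(v)-W_1(v)\,Z=Z\sum_{J\neq\emptyset}\eps_J\,W_{1+|J|}(v,z_J)
\end{equation}
has no residue at $\Gamma$, and no pole at $\Gamma\setminus\cR$. By \eq{insertion} and lemma \ref{lemsep}, the same is true of each $Z_{\nu,q}(v)-W_1(v)Z_{\nu,q}$.

\medskip
{\bf Step 1: there is a single $q$.} The residue at $p$ gives $\big(\Res_p(\eta-W_1)+q_p\big)\,\cU_q=0$. So exactly one $\cU_q$ is non-zero, and we call it $\cU$. We absorb $\Omega_q$ into $\eta$ and $\int_qdu$ into $e$. Then $\eta-W_1$ has no residues, and
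\begin{equation}\label{singleq}
Z=\sum_\nu\theta_\nu(e)\,G_{\eta+\beta_\nu}\,\cU[j+\beta_\nu].
\end{equation}

{\bf Step 2: the form $\alpha$.} If $x(p)\notin\cP$, then $\Res_pW_1=-\hbar^{-1}\Res_{x(p)}\Tr(\cD\,\Pi_p)\,dx=0$. We can therefore choose $c_{p,l}\in\CC[[\hbar]]$, $p\in\Gamma$, finitely many at each order, such that
\begin{equation}
\tilde\eta=\eta+\sum c_{p,l}B_{p,l}=-\hbar^{-1}y\,dx+\alpha
\end{equation}
has poles only above $\cP$, with the same polar parts as $W_1$ there. Let $\tilde\cU=\ee{-\sum c_{p,l}t_{p,l}}\,\cU$. Its coefficients are entire functions of finitely many $t$'s, and $G_\eta\,\cU[j]=G_{\tilde\eta}\,\tilde\cU[j]$.

By the mode $\nu=0$ of \eq{ZvW1}, $\delta_v\tilde\cU$ has no pole at $\Gamma\setminus\cR$. So $\tilde\cU$ depends only on the $t_{p,l}$ with $p\in\cR$.

\medskip
{\bf Step 3: uniqueness.} By theorems \ref{thloop} and \ref{thmodes}, $G_{\tilde\eta}\,\tilde\cU[j]$ obeys the local loop equations at $\cR$. So does $G_{\tilde\eta}\,\cT[j+\alpha]$. Indeed, by \eq{insertion} and lemma \ref{lemsep}, the equations of theorem \ref{thTR} are identities in the Taylor coefficients of $j$ at $\cR$, and we may replace $j$ by $j+\alpha$ in them.

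Put $C=\tilde\cU[0]/\cT[\alpha]$, and suppose that
\[
\tilde\cU-C\,\cT[\,\cdot+\alpha]=\hbar^mQ+O(\hbar^{m+1}),\qquad Q\neq0 .
\]
Note that $Q[0]=0$. Let $Y$ be $G_{\tilde\eta}$ times this difference, evaluated at $j$. Let $p\in\cR$, $r=|F_p|$ and $v\in F_p$. Equation (\ref{insertion}) gives
\begin{equation}
\frac{\hbar^r\,\cE_{F_p}\big(x,\,y(v)/\hbar;\,Y\big)}{G_{\tilde\eta}}=\hbar^{m+1}\,\frac{\prod_{v'\in F_p\setminus\{v\}}(y(v)-y(v'))}{dx(v)}\,\big(\alpha(v)+j(v)+\delta_v\big)Q+O(\hbar^{m+2}).
\end{equation}
The left hand side is holomorphic at $v=p$. By (R), the product vanishes there to order exactly $r-1$, as does $dx$. So $\delta_vQ$ has no pole at $p$, which means $\partial Q/\partial t_{p,l}=0$ for all $l$. This holds for all $p\in\cR$, so $Q=Q[0]=0$, a contradiction. Therefore
\begin{equation}
\cU=C\ \ee{\sum c_{p,l}t_{p,l}}\ \cT[\,\cdot+\alpha].
\end{equation}

{\bf Step 4: the vector $e$.} For $n=0$, \eq{singleq} reads $1=\sum_\nu\theta_\nu(e)\,\cU[\beta_\nu]$. So $\cU$ is a non-zero polynomial at $\hbar=0$. Since $\cT=1+O(\hbar)$, this forces $c_{p,l}=O(\hbar)$. Hence $\sum c_{p,l}\,t_{p,l}(\beta_\nu)=2\ii\pi\,\nu\cdot e'$ for some $e'\in\hbar\,\CC^\gb[[\hbar]]$. Replace $e$ by $e+e'$. Then \eq{singleq} becomes \eq{defZnp}, with $C$ in place of $1/\cN$. The case $n=0$ gives $C\cN=1$, and in particular $\theta(e_0)\neq0$. This proves part 1.

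\subsection{The correlators determine the datum and the system}\label{apptype}

Let $\cL_e$ be the line bundle, over $\CC[[\hbar]]$, of half-forms with the multipliers in $z$ of $\theta(e+\int_w^zdu)/E(z,w)$. We say that $K$ is {\it of type} $(\alpha,e)$ if $K=\ee{\int_w^z(-y\,dx/\hbar+\alpha)}\hat K$, where, for generic $w$:

$\bullet$ $\hat K(\cdot,w)$ is a section of $\cL_e$ with poles only at $w$ and $\cR$;

$\bullet$ at $\hbar=0$ it is the Szeg\H{o} kernel of $e_0$.

\noindent
If $Z=Z^{\alpha,e}$, then $K$ is of type $(\alpha,e)$, by \eq{Knp}. Indeed, moving $z$ around ${\mathcal B}_a$ adds $2\ii\pi\,du_a$ to $\Omega_{z-w}$, and a shift of $\nu$ then produces the multiplier of $\theta$.

Suppose that $K$ is of both types $(\alpha,e)$ and $(\alpha',e')$. Then $\ee{\int_w^z(\alpha-\alpha')}=\hat K'/\hat K$. For generic $w$, this ratio is holomorphic and invertible at the points above $\cP$. So $\alpha-\alpha'$ is holomorphic on $\Sigma$. The multipliers of the ratio are $1$ along ${\mathcal A}_a$ and $\ee{2\ii\pi(e-e')_a}$ along ${\mathcal B}_a$. Hence $\alpha-\alpha'=\beta_\mu$ with $\mu\in\ZZ^\gb$, and $e-e'\in\tau\mu+\ZZ^\gb$. The two data are equivalent.

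Next, two systems with the same $Z$ have the same $K$, by \eq{expformula}. Their forms $\chi$ differ by a power series in $\hbar$. Over a small disc we can thus rescale $\tilde\phi$ and $\tilde\psi$ so that $\tilde\chi=\chi$ and $\tilde\psi(z)\tilde\phi(w)=\psi(z)\phi(w)$. The matrices $\Phi(x)$ with columns $\phi(z)$, $z\in x^{-1}(x)$, then satisfy $\tilde\Phi(x)^{-1}\tilde\Phi(x')=\Phi(x)^{-1}\Phi(x')$. So $\tilde\Phi\Phi^{-1}$ is constant, and it conjugates $\cD$ into $\tilde\cD$. Conversely, a constant conjugation does not change $Z$.

\subsection{Every datum occurs}

Let $(\alpha,e)$ be a datum and $\eta=-y\,dx/\hbar+\alpha$. On meromorphic sections of $\cL_e$, define
\begin{equation}
\nabla f=\hbar\ \ee{-\int\eta}\sqrt{dx}\ \frac{d}{dx}\Big(\frac{\ee{\int\eta}f}{\sqrt{dx}}\Big)=-y\,f+O(\hbar).
\end{equation}
This operator preserves holomorphic sections outside $\cR\cup x^{-1}(\cP)$. At $\cR$ we modify the sections by Laplace integrals, in the manner of \cite{KS}.

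Near $p\in\cR$, $y$ is a coordinate. Write $x=X(y)$, and let $U'=X$. For a holomorphic series $g(y)$, define $I(g)$ by the formal saddle point expansion at $\lambda=y$:
\begin{equation}
\int g(\lambda)\,\ee{(U(\lambda)-x\lambda)/\hbar}\,d\lambda\ \sim\ \sqrt{-2\pi\hbar}\ \ \ee{(U(y)-xy)/\hbar}\ \frac{I(g)}{\sqrt{dx}} .
\end{equation}
Then $I(g)=g\sqrt{dy}+O(\hbar)$, and its coefficients are meromorphic at $p$. Put $\hat I(g)=\ee{-\int_p\alpha}I(g)$. We have $d(U(y)-xy)=-y\,dx$, so differentiation under the integral and integration by parts give
\begin{equation}
\nabla\hat I(g)=-\hat I(y\,g),\qquad x\,\hat I(g)=\hat I(Xg+\hbar g').
\end{equation}
Hence $h(x)\hat I(g)=\hat I\big(h(X+\hbar\partial_y)g\big)$ for polynomial $h$. This extends to holomorphic $h$, because each order in $\hbar$ involves finitely many derivatives of $h$.

Let $\cF$ be the sheaf of sections of $\cL_e$ which are holomorphic outside $\cR$, and of the form $\hat I(g)$ near each $p\in\cR$. It is stable under holomorphic functions of $x$, and under $\nabla$ outside $x^{-1}(\cP)$. Also $\cF/\hbar\cF=\cL_{e_0}$. Lifting local bases, we see that $x_*\cF$ is a formal deformation of the vector bundle $x_*\cL_{e_0}$. That bundle has no cohomology, so it is $\cO(-1)^d$. The deformation is trivial, because $H^1(\PP^1,\cO)=0$.

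There is thus a row $f=(f_1,\dots,f_d)$ which is a basis of $x_*\cF$ over $\CC$, and such that $f/x$ is a basis at $\infty$. Define $\cD(x)$ by
\begin{equation}
\nabla f=-f\,\cD .
\end{equation}
It is rational, with poles in $\cP$. At $\hbar=0$ we have $yf=f\cD_0$, so it has the given spectral curve. Let $f^*(w)$ be the columns such that $f(z)f^*(w)=\delta_{z,w}$ on each generic fibre. The rows $\ee{\int\eta}f/\sqrt{dx}$ solve the adjoint system, and therefore
\begin{equation}
M=f^*f,\qquad K(z,w)=\ee{\int_w^z\eta}\ \frac{f(z)f^*(w)\,dx(w)}{x(z)-x(w)} .
\end{equation}
The matrix $\Pi_p$ projects on the direct summand of $x_*\cF$ which comes from $p$, so (S) holds. If $x(p)\in\cP$ and $\xi=\zeta^r$ near $p$, this summand has the basis $1,\zeta,\dots,\zeta^{r-1}$ in a local frame. In that basis $M_{ik}=\zeta^{k-i}/r$, so (P) holds.

Finally, $K$ is of type $(\alpha,e)$. At $\hbar=0$ the section $\hat K(\cdot,w)$ has only a simple pole of residue $1$ at $w$, which characterizes the Szeg\H{o} kernel. By part 1, $Z=Z^{\alpha',e'}$ for some datum. By section \ref{apptype}, that datum is equivalent to $(\alpha,e)$. \qed

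\section{Proof of theorem \ref{thtop}, topological expansion}\label{apptop}

\subsection{Genus and splitting}

Write $\ln H=\sum_k\hbar^kL_k$, with $H$ as in \eq{defH}. By the hypothesis, \eq{WlnH} and the linear independence of the components of $V$, $L_k$ is a polynomial of degree at most $k+2$.

The function $H$ is periodic in each variable $u_a$ and $s_p$. So are the $L_k$ with $k\geq1$, and the partial derivatives of $L_0$. Being polynomials, they do not depend on $(u,s)$. Moreover $\ee{L_0}$ is a polynomial in $t$ without zeroes, so $L_0$ does not depend on $t$. Thus $L_0$ is linear in $(u,s)$, and $H$ is $\ee{L_0}$ times a function of $t$. In other words, $H$ has a single Fourier mode.

But if $\cU_q\neq0$, the mode $(\nu,q)$ of \eq{defH} is non-zero for every $\nu\in\ZZ^\gb$. Therefore $\gb=0$. The only non-zero functional $\cU=\cU_q$ satisfies $\cU=1+O(\hbar)$ and $\cU[0]=1$.

By \eq{WlnH}, $W_2=B+O(\hbar)$, and the $W_n$ with $n\geq2$ have no residues. By proposition \ref{proplocal}, every $\Pi_p$ is holomorphic. This gives (S). It also gives (P) at unramified points, where $\Pi_p=M$.

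\subsection{Regularity of the branchpoints}

Let $p\in\cR$ and $r=|F_p|\geq2$. Take a global coordinate $z$ on $\Sigma=\PP^1$, with $z(p)=0$ and $\infty\notin\Gamma$. Let $W_n^{[1]}$ be the coefficient of $\hbar$ in $W_n$. For $n\geq3$ and germs $f_i$ holomorphic at $0$, put
\begin{equation}
T_n(f_1,\dots,f_n)=\Res_{z_1\to0}\cdots\Res_{z_n\to0}\ f_1(z_1)\cdots f_n(z_n)\ W_n^{[1]} .
\end{equation}
By hypothesis, $T_n=0$ for $n\geq4$. We compute $T_3$ in two ways.

\medskip
{\bf From the loop equations.} The local loop equations hold at $p$, by (S). Let $a_1,a_2$ be the coefficients of $\lambda^{r-1},\lambda^{r-2}$ in $\cE_{F_p}/Z$. Take the coefficient of $\hbar\,\eps_1\eps_2$ in $a_1$, and that of $\hbar^0\eps_1\eps_2$ in $a_1^2-2a_2$. We find that
\[
\sum_{v\in F_p}\frac{W_3^{[1]}(v,z_1,z_2)}{dx},\qquad \sum_{v\in F_p}\frac{B(v,z_1)B(v,z_2)-y(v)\,dx\,W_3^{[1]}(v,z_1,z_2)}{dx^2}
\]
are holomorphic at $x(p)$. Taking residues, we get
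\begin{equation}\label{Tloop}
T_3(x,f,g)=0,\qquad T_3(y,f,g)=\Res_{0}\frac{df\,dg}{dx} .
\end{equation}

{\bf From the kernel.} Remove the exponential factor from \eq{Kmodes}, since it cancels in cyclic products. What remains is $\cU[\Omega_{z-w}]/(z-w)$. Its coefficient of $\hbar$ is rational, vanishes at infinity in each variable, and has poles only for $z\in\Gamma$ or $w\in\Gamma$. So
\begin{equation}
\frac{\cU[\Omega_{z-w}]}{z-w}=\frac1{z-w}+\hbar\,\Lambda\Big[\frac1{(z-a)(b-w)}\Big]+O(\hbar^2),
\end{equation}
where $\Lambda$ is a finite combination of Taylor coefficients in $(a,b)$ at points of $\Gamma\times\Gamma$. We use the identity
\[
\sum_{\sigma\in S_n}\frac1{(b-z_{\sigma(1)})(z_{\sigma(1)}-z_{\sigma(2)})\cdots(z_{\sigma(n)}-a)}=\frac1{b-a}\prod_{i=1}^n\Big(\frac1{z_i-a}-\frac1{z_i-b}\Big).
\]
It follows by induction, since the sum over the positions of $z_n$ telescopes. It gives
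\begin{equation}
T_n(f_1,\dots,f_n)=(-1)^n\,\Lambda\Big[\frac{\prod_i(f_i(a)-f_i(b))}{a-b}\Big],
\end{equation}
where the $f_i$ are extended by zero near the other points of $\Gamma$. The terms of $\Lambda$ with exactly one of $a,b$ at $0$ contribute $T_{n+2}(f_1,\dots,f_n,1,1)=0$. So we may keep only the part $\Lambda_0$ of $\Lambda$ at $(0,0)$. With $\Delta f=(f(a)-f(b))/(a-b)$:
\begin{equation}
T_n(f_1,\dots,f_n)=(-1)^n\,\Lambda_0\big[(a-b)^{n-1}\,\Delta f_1\cdots\Delta f_n\big].
\end{equation}

The $\Delta z^{m+1}$ are the complete symmetric polynomials in $(a,b)$. By the Jacobi-Trudi formula, products of two of them span all symmetric polynomials. So $T_5(f,g,z,z,z)=0$ shows that $\Lambda_0$ vanishes on $(a-b)^4$ times any symmetric polynomial.

Now $\Delta f_1\Delta f_2\Delta f_3$ is symmetric, and equals $f_1'f_2'f_3'$ on the diagonal. A symmetric germ which vanishes on the diagonal is divisible by $(a-b)^2$. Therefore $T_3(f_1,f_2,f_3)$ \emph{depends only on the product} $f_1'f_2'f_3'$.

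\medskip
{\bf Conclusion.} Suppose that $y'(0)=0$. Take $f=z^{r-1}$ and $g=z$. Since $x'$ vanishes to order $r-1$, \eq{Tloop} gives $T_3(y,f,g)\neq0$. On the other hand $y'f'=O(z^{r-1})$, so $y'f'=x'\tilde f'$ for some holomorphic $\tilde f$. Hence $T_3(y,f,g)=T_3(x,\tilde f,g)=0$. This contradiction proves (R). \qed

\begin{thebibliography}{99}

\bibitem{ABDKS1} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, ``KP integrability through the $x-y$ swap relation'', arXiv:2309.12176.

\bibitem{ABDKS2} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, ``KP integrability of non-perturbative differentials'', arXiv:2412.18592.

\bibitem{BBKN} R.~Belliard, V.~Bouchard, R.~Kramer, T.~Nelson, ``Highest weight vectors, shifted topological recursion and quantum curves'', arXiv:2412.09120.

\bibitem{BEM1} R.~Belliard, B.~Eynard, O.~Marchal, ``Loop equations from differential systems'', arXiv:1602.01715.

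\bibitem{BEM2} R.~Belliard, B.~Eynard, O.~Marchal, ``Integrable differential systems of topological type and reconstruction by the topological recursion'', arXiv:1610.00496.

\bibitem{BBE} M.~Berg\`ere, G.~Borot, B.~Eynard, ``Rational differential systems, loop equations, and application to the $q$-th reductions of KP'', arXiv:1312.4237.

\bibitem{BE} M.~Berg\`ere, B.~Eynard, ``Determinantal formulae and loop equations'', arXiv:0901.3273.

\bibitem{BDE} G.~Bonnet, F.~David, B.~Eynard, ``Breakdown of universality in multi-cut matrix models'', J. Phys. A {\bf 33} (2000) 6739.

\bibitem{BBCCN} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, T.~Creutzig, D.~Noshchenko, ``Higher Airy structures, ${\mathcal W}$ algebras and topological recursion'', Mem. Amer. Math. Soc. (2024), arXiv:1812.08738.

\bibitem{BoE} G.~Borot, B.~Eynard, ``Geometry of spectral curves and all order dispersive integrable system'', SIGMA {\bf 8} (2012) 100.

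\bibitem{BouE} V.~Bouchard, B.~Eynard, ``Think globally, compute locally'', arXiv:1211.2302.

\bibitem{Dubrovin} B.~Dubrovin, ``Algebraic spectral curves over ${\mathbb Q}$ and their tau-functions'', arXiv:1807.11258, and ``Approximating tau-functions by theta-functions'', arXiv:1807.03377.

\bibitem{EGMO} B.~Eynard, E.~Garcia-Failde, O.~Marchal, N.~Orantin, ``Quantization of classical spectral curves via topological recursion'', arXiv:2106.04339.

\bibitem{EM} B.~Eynard, M.~Mari\~no, ``A holomorphic and background independent partition function for matrix models and topological strings'', arXiv:0810.4273.

\bibitem{EO} B.~Eynard, N.~Orantin, ``Invariants of algebraic curves and topological expansion'', Commun. Number Theory Phys. {\bf 1} (2007) 347--452.

\bibitem{Fay} J.~Fay, {\em Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{GIL} O.~Gamayun, N.~Iorgov, O.~Lisovyy, ``Conformal field theory of Painlev\'e VI'', arXiv:1207.0787.

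\bibitem{GZ} S.~Guo, Q.~Zhang, ``Canonical quantum curve I'', arXiv:2611.00997.

\bibitem{Iwaki} K.~Iwaki, ``2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis'', arXiv:1902.06439.

\bibitem{IMS} K.~Iwaki, O.~Marchal, A.~Saenz, ``Painlev\'e equations, topological type property and reconstruction by the topological recursion'', arXiv:1601.02517.

\bibitem{KS} V.~Kac, A.~Schwarz, ``Geometric interpretation of the partition function of 2D gravity'', Phys. Lett. B {\bf 257} (1991) 329--334.

\bibitem{MO} O.~Marchal, N.~Orantin, ``Isomonodromic deformations of a rational differential system and reconstruction with the topological recursion: the $\mathfrak{sl}_2$ case'', arXiv:1901.04344.

\bibitem{Wasow} W.~Wasow, {\em Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\end{thebibliography}
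\end{document}
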